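\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\title{Relativistic bound states of the second-order\\ light-front QCD Hamiltonian.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the second-order light-front QCD Hamiltonian with Gaussian similarity factors is self-adjoint and bounded below in every color singlet sector with a fixed number of quarks and antiquarks. No momentum expansion or angular average is made, all spin-dependent terms are kept, the coupling is arbitrary, and the quarks may be massless. The meson and baryon spectra are purely discrete. The $N$th meson has $M_N^2=\frac{\sigma}{2}\log(N/{\cal C})+o(1)$ with explicit $\sigma$ and ${\cal C}$, and the $N$th baryon has $M_N^2=\frac{3\sigma}{8}\log N+O(1)$. Heavy-light spectra converge in the heavy quark limit, with the light quark fully relativistic.
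\end{abstract}

\section{Introduction.}

The light-front program of Wilson and collaborators \cite{long} seeks a constituent picture of hadrons in QCD. A similarity transformation \cite{sim} removes large jumps in free energy, and the part of the resulting Hamiltonian that conserves particle number is then diagonalized. Perry \cite{perry} found that at order $g^2$ this part contains a logarithmic potential, whose infrared divergence cancels against the self-energies in color singlets.

Brisudov\'a and Perry \cite{BP} made the first bound state calculation on this basis. They kept the most singular part of gluon exchange, expanded in momenta over masses, averaged the potential over angles, and fitted B mesons with the resulting Schr\"odinger equation. As they note, the fitted ground state is not nonrelativistic. Later work treated quarkonia and gluon masses \cite{later,SGMG}, derived a heavy-light Hamiltonian \cite{zhang}, and studied related relativistic equations numerically \cite{num}.

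Recently Serafin, Gustin and Love \cite{SGL} computed the complete second-order Hamiltonian with Gaussian similarity factors, extending ref.~\cite{SGMG}. They showed that its infrared divergence is proportional to the total color Casimir operator, so that it is a symmetric form on color singlets. They leave a possible instability, a concern that goes back to ref.~\cite{long}, to be detected numerically. Finite matrix elements do not imply a lowest state or a discrete spectrum, and we know of no earlier proof of either for the relativistic problem.

We study this Hamiltonian in the sectors that contain only quarks and antiquarks. As in ref.~\cite{BP}, terms that change particle number are left out. The other three approximations of ref.~\cite{BP} are removed. We settle the following questions, for every coupling and all masses $m_i\ge0$.
\begin{enumerate}
\item Is there a stable Hamiltonian when the infrared cutoff is removed? Yes, in each such sector, and there is no critical coupling (Theorem 1). This depends on the scheme. It is false for the step function Hamiltonian of ref.~\cite{BP} before the momentum expansion (Proposition 1).
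\item Does it confine? Yes. Mesons and baryons have no continuous spectrum, even for massless quarks, and we find the asymptotic law for their masses (Theorem 2).
\item Can heavy mesons be treated with a relativistic light quark? Yes. Every level has a heavy quark limit, which is independent of the heavy spin (Theorem 3).
\end{enumerate}

Section 2 defines the Hamiltonian. Section 3 splits it into a positive part and a small remainder and proves the theorems. Section 4 summarizes the results and their limits.

\section{From the flow equation to the bound state problem}

We take the similarity cutoff on light-front energy to be $\Lambda^2/P^+$, and set $P^+=1$, $P_\perp=0$, $\Lambda=1$. Eigenvalues of $H$ are then squared masses. With $f(a)=e^{-a^2}$, the flow $dH/dt=[[H_{\rm free},H],H]$ turns a canonical interaction $v$ into
\begin{equation}
f(\Delta_{AB})v_{AB}+\frac12\sum_I v_{AI}v_{IB}
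\Big(\frac1{\Delta_{AI}}+\frac1{\Delta_{BI}}\Big)
\big[f(\Delta_{AB})-f(\Delta_{AI})f(\Delta_{BI})\big]
\label{flow}
\end{equation}
through second order, where $\Delta_{AB}$ is a difference of free energies.

Consider $n\ge2$ quarks and antiquarks with momenta $p_i=(x_i,k_i)$ in
$\Omega=\{x_i>0,\ \sum x_i=1,\ \sum k_i=0\}$. Wave functions are normalized with Lebesgue measure in $p_1,\dots,p_{n-1}$ and vanish outside $\Omega$. The free energy is
\[
K=\sum_i (k_i^2+m_i^2)/x_i .
\]
Let particle $i$ pass momentum $q$, with $q^+>0$, to particle $j$, and mark final momenta by primes. Let $a$ and $b$ be the free energy jumps at the two vertices. In terms of the three-component vectors $u_i=(k_i,m_i)/x_i$,
\begin{equation}
\begin{split}
q^+a&=x_ix_i'|u_i-u_i'|^2=\frac{|(q_\perp,0)-q^+u_i|^2}{1-q^+/x_i},\\
q^+b&=x_jx_j'|u_j-u_j'|^2=\frac{|(q_\perp,0)-q^+u_j|^2}{1+q^+/x_j}.
\end{split}
\label{ab}
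\end{equation}
We also use
\[
\Delta=a-b=K(p')-K(p),\quad \bar a=\max(a,b),\quad Q^2=q^+\bar a,\quad a_0=q_\perp^2/q^+ .
\]

The currents $J_i^\mu=\bar u(p_i')\gamma^\mu u(p_i)$ are matrices in helicity, with $J_i^+=2\sqrt{x_ix_i'}$. Their contraction with the gluon polarization sum is $-J_i\cdot J_j+(a+b)J_i^+J_j^+/2q^+$. Writing $V[\psi]=\langle\psi,V\psi\rangle$ and $\alpha=g^2/4\pi$, we obtain from \eqref{flow}
\begin{equation}
V_\epsilon[\psi]=\frac{\alpha}{4\pi^2}\sum_{i\ne j}\int dp\int_{q^+>\epsilon}\!d^3q\;
\psi(p')^\dagger\,\frac{T_i\cdot T_j\;{\cal U}}{\sqrt{x_ix_i'x_jx_j'}}\,\psi(p),
\label{V}
\end{equation}
\begin{equation}
{\cal U}=\frac{J_i^+J_j^+}{q^{+2}}f(\Delta)
+\Big[J_i\cdot J_j-\frac{a+b}{2q^+}J_i^+J_j^+\Big]\frac{\Phi(a,b)}{q^+},
\label{U}
\end{equation}
where
\[
\Phi=\tfrac12(a+b)\,G,\qquad G=e^{-\Delta^2}\,(1-e^{-2ab})/(ab).
\]
This is the kernel of ref.~\cite{SGMG}, with the longitudinal cutoff $\epsilon$ of ref.~\cite{BP} in place of a regulating gluon mass. A quark and an antiquark in a color octet also have an annihilation term, which we keep.

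Coupling coherence \cite{perry,SGMG} fixes the self-energy to be the loop below the cutoff,
\begin{equation}
\Sigma^\epsilon(x)=\frac{\alpha C_F}{4\pi^2}\int_{\epsilon<q^+<x}\!d^3q\,f(a)^2
\Big[\frac4{q^{+2}}+\frac{2-4m^2/(q^+a)}{x(x-q^+)}\Big].
\label{self}
\end{equation}
Define
\[
\sigma=\frac{\alpha C_F\Lambda^2}{\sqrt{2\pi}},\qquad
{\rm Av}[F]=\sqrt{\frac8\pi}\int_0^\infty\! da\,e^{-2a^2}F(a),\qquad
\xi=\frac{xa}{xa+m^2}.
\]
With $t=q^+/x$ we have $d^2q_\perp=\pi(1-t)q^+da$ and $t<\xi$, so
\[
\Sigma^\epsilon=\frac\sigma2\,{\rm Av}\Big[\int_{\epsilon/x<t<\xi}dt\,
\Big(\frac{1-t}t+\frac t2-\frac{1-\xi}\xi\Big)\Big].
\]
The second term of \eqref{self} therefore contributes at most $\sigma/2$ in modulus. Locally uniformly in $x>0$,
\begin{equation}
\Sigma^\epsilon(x)-\frac\sigma2\log\frac1\epsilon\ \longrightarrow\
\Sigma(x)=\frac\sigma2\,{\rm Av}\Big[\log(x\xi)+\frac{\xi^2}4-1\Big].
\label{Sigma}
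\end{equation}
The Hamiltonian $H_\epsilon$ is the sum of $K$, the self-energies, $V_\epsilon$ and the annihilation terms.

To compare with ref.~\cite{BP}, put $a=b$, $J_i\cdot J_j=4m_im_j$ and $q_z=(m_i+m_j)q^+$. Then ${\cal U}$ becomes proportional to $1/\vec q^{\,2}+f^2q_\perp^2/(q_z^2\vec q^{\,2})$. With a step function for $f^2$ this is their potential, and \eqref{self} is their self-energy.

The momentum expansion, however, hides an instability of the step function scheme. That scheme has $\Phi=\theta(\bar a-1)/\bar a$ and no factor $f(\Delta)$ in \eqref{U}. The responsible term is a collinear singularity of the kind discussed for positronium in ref.~\cite{GPWP}.

\begin{proposition}
In the step function scheme, the bottom of the color singlet $q\bar q$ spectrum tends to $-\infty$ as $\epsilon\to0$, for all $\alpha>0$ and all masses.
\end{proposition}
\begin{proof}
The kernel is
\[
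{\cal U}=\frac{J_i^+J_j^+}{q^{+2}}\theta(1-\bar a)
+\frac{\theta(\bar a-1)}{Q^2}\Big[J_i\cdot J_j+\frac{|\Delta|}{2q^+}J_i^+J_j^+\Big].
\]
Take a normalized $\psi\ge0$ in $C_c^\infty(\Omega)$ with fixed helicities. In the first term, replacing $\bar a$ by $a_0$ and $\psi(p')$ by $\psi(p)$ costs $O(\int dq^+/\sqrt{q^+})$, by \eqref{ab}. What is left cancels the divergence of the self-energies. On the support, $\theta(\bar a-1)/Q^2=O(1/(q^++q_\perp^2))$, so the $J_i\cdot J_j$ term stays finite. Also $\Delta=O(q^++|q_\perp|)$, so dominated convergence applies to the coefficient of $1/q^+$ in the last term. It gives
\[
\lim_{\epsilon\to0}\frac{H_\epsilon[\psi]}{\log(1/\epsilon)}
=-\frac{\alpha C_F}{\pi^2}\int dx\,d^2k\,d^2k'\,
\frac{|k^2-k'^2|\,\psi(x,k)\psi(x,k')}{x(1-x)\,|k-k'|^2}<0 .
\]
An overall factor $\theta(1-|\Delta|)$, as in ref.~\cite{perry}, only shrinks the region of integration.
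\end{proof}

From now on $f$ is Gaussian, and $c$ denotes a positive constant that may change from line to line.

\section{The relativistic calculation - quark sectors to order $g^2$}

Since $f(\Delta)=f(a)f(b)+ab\,G$, the kernel \eqref{U} splits exactly as
\begin{equation}
{\cal U}=\frac{J_i^+J_j^+}{q^{+2}}f(a)f(b)+{\cal R},\qquad
{\cal R}=\Big[\frac{a+b}{2q^+}J_i\cdot J_j-\frac{\Delta^2}{4q^{+2}}J_i^+J_j^+\Big]G .
\label{split}
\end{equation}
The first term combines with the self-energies into a square, as happens in two-dimensional QCD \cite{thooft}. Let $A_i(q)$ remove momentum $q$ from particle $i$ and multiply by the factor $f$ of that vertex:
\[
(A_i(q)\psi)(p_1,\dots,p_i-q,\dots,p_n)=\theta(x_i-q^+)f(a)\,\psi(p).
\]
Define, with the gluon color index summed in the norm,
\begin{equation}
C_\epsilon[\psi]=\frac\alpha{\pi^2}\int_{q^+>\epsilon}\frac{d^3q}{q^{+2}}\,
\Big\|\sum_iT_iA_i(q)\psi\Big\|^2 .
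\label{C}
\end{equation}
The cross terms give the first term of \eqref{split}, and the diagonal terms give the first term of \eqref{self}. Hence
\begin{equation}
H_\epsilon=K+C_\epsilon+B_\epsilon+R_\epsilon .
\label{H}
\end{equation}
Here $B_\epsilon$ is the rest of the self-energies, with $\|B_\epsilon\|\le n\sigma/2$, and $R_\epsilon$ contains ${\cal R}$ and annihilation. The form $C_\epsilon$ is bounded, nonnegative, and increases as $\epsilon\downarrow0$. We drop the subscript at $\epsilon=0$.

All spin dependence lies in $R$. The next estimate shows that $R$ grows more slowly than $K$.

\begin{lemma}
Let $w=(1+K)^{3/8}$. The integral defining $R$ converges absolutely, and
$|\langle\phi,R_\epsilon\psi\rangle|\le c\,\alpha\|w\phi\|\,\|w\psi\|$ for all $\epsilon\ge0$. The constant depends only on the numbers of particles and flavors.
\end{lemma}
\begin{proof}
Fix a pair and the spectator momenta. The interaction is invariant under transverse boosts and under
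\begin{equation}
(x,k,m)\to(\lambda x,\sqrt\lambda\,k,\sqrt\lambda\,m).
\label{scale}
\end{equation}
Our constants will not depend on the masses, so we may take $p_i=(x,k)$ and $p_j=(y,-k)$ with $y=1-x$. Let $s$ be the free squared mass of the pair, and put
\[
\nu=2p_i\cdot p_j=s-m_i^2-m_j^2,\qquad \tau=\nu-2m_im_j,\qquad \bar\nu=\max(\nu,\nu').
\]
Then $0\le\tau\le\nu\le K$ and $\Delta=\nu'-\nu=\tau'-\tau$. We prove the bound with $\nu$ in place of $K$.

{\it Step 1: the similarity factor.} We have $(1-e^{-2t})/t\le3/(1+t)$. From $\bar a\le\sqrt{ab}+|\Delta|$ we get $(1+\bar a)^2\le4(1+ab)(1+\Delta^2)$. Hence
\begin{equation}
G\le c\,e^{-\Delta^2/2}(1+\bar a)^{-2}.
\label{G}
\end{equation}

{\it Step 2: the currents.} The usual traces give
\begin{multline*}
\sum_{\rm spins}|J_i\cdot J_j|^2=32\big[(p_i\cdot p_j)(p_i'\cdot p_j')+(p_i\cdot p_j')(p_i'\cdot p_j)\\
-m_j^2(p_i\cdot p_i'-m_i^2)-m_i^2(p_j\cdot p_j'-m_j^2)\big].
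\end{multline*}
The last two terms are nonpositive. The total four-momenta before and after differ only by $\Delta$ in the minus component. Therefore
\[
2p_i\cdot p_j'=\nu+x\Delta+2m_i^2-2p_i\cdot p_i'\le y\nu+x\nu'\le\bar\nu,
\]
and likewise for $2p_i'\cdot p_j$. So $\|J_i\cdot J_j\|\le4\bar\nu$.

{\it Step 3: the off-shell term.} The vector $u_0=xu_i+yu_j=(0,0,m_i+m_j)$ is the same before and after. Since $\tau=xy|u_i-u_j|^2$, we have $|u_i-u_0|^2=\tau y/x$ and $|u_j-u_0|^2=\tau x/y$. The triangle inequality in \eqref{ab} gives
\[
Q\ge\big|\sqrt{\tau x'y}-\sqrt{\tau'xy'}\big|,\qquad
Q\ge\big|\sqrt{\tau xy'}-\sqrt{\tau'x'y}\big|.
\]
Adding them, $Q\ge(xx'yy')^{1/4}|\sqrt\tau-\sqrt{\tau'}|$. Thus $\Delta^2\sqrt{xx'yy'}\le4\bar\nu Q^2$. Steps 1--3 together yield
\begin{equation}
\|{\cal R}\|\le\frac{c\,\bar\nu\,e^{-\Delta^2/2}}{|x-x'|+Q^2}.
\label{major}
\end{equation}

{\it Step 4: the integrals.} Let $\varphi$ be the azimuth of $k$, so that $dx\,d^2k=\frac12xy\,dx\,d\nu\,d\varphi$. On the functions $\sqrt{xy}\,\psi\in L^2(dx\,d\nu\,d\varphi)$, the kernel is ${\cal R}$ times $\alpha$ and a fixed color matrix. We bound the majorant \eqref{major} in one variable at a time.

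By \eqref{ab}, $Q^2\ge4|k||k'|\sin^2\frac12(\varphi-\varphi')$. The norm in $\varphi$ is therefore controlled by
\[
\int_0^{2\pi}\frac{d\varphi}{|x-x'|+4|k||k'|\sin^2(\varphi/2)}
\le\frac{\pi}{\sqrt{|x-x'|\,|k|\,|k'|}} .
\]

At fixed $\nu$ we have $k^2=s(x-x_-)(x_+-x)$, where
\[
s(x_+-x_-)=\omega\equiv(\nu^2-4m_i^2m_j^2)^{1/2}\ge\sqrt{\tau\nu}.
\]
Hence $|k|^{-1/2}\le c\,\omega^{-1/4}\sum_\pm|x-x_\pm|^{-1/4}$. The kernels
\[
|x-e|^{-1/4}\,|x-x'|^{-1/2}\,|x'-e'|^{-1/4}
\]
are bounded on $L^2(\mathbb R)$ uniformly in $e,e'$. For $e=e'$ this is the Schur test with weight $|x-e|^{-1/2}$. The general case follows by the Cauchy--Schwarz inequality, because $|x-x'|^{-1/2}$ is a positive definite kernel.

This leaves the kernel $\bar\nu\,e^{-\Delta^2/2}(\omega\omega')^{-1/4}$ on $L^2(d\nu)$. Use
\[
\omega^{-1/4}\le c(1+\nu)^{-1/8}(1+\tau^{-1/4}),\qquad
\bar\nu\le(1+|\Delta|)\sqrt{(1+\nu)(1+\nu')} .
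\]
After division by $(1+\nu)^{3/8}(1+\nu')^{3/8}$, the kernel is at most
\[
c\,(1+\tau^{-1/4})\,e^{-(\tau-\tau')^2/4}\,(1+\tau'^{-1/4}).
\]
This is bounded on $L^2(0,\infty)$, since its blocks between unit intervals have Hilbert--Schmidt norms with Gaussian decay off the diagonal.

{\it Step 5: annihilation.} The vertices obey $|\bar v\gamma^+u|\le1$ and, summed over spins and transverse polarizations, $\sum|\bar v\gamma^\mu u\,\varepsilon_\mu|^2=4(s-2k^2)\le4s$. By \eqref{flow} and \eqref{G}, the kernel is at most
$c[f(s-s')+\sqrt{ss'}\,\Phi(s,s')]\le c\,e^{-(s-s')^2/2}$. This is bounded on $L^2(dx\,ds\,d\varphi)$.
\end{proof}

\begin{theorem}
For every $\alpha>0$ and all $m_i\ge0$, the form $K+C+B+R$ on $\{\psi:K[\psi]+C[\psi]<\infty\}$ defines a self-adjoint operator $H$ on the color singlet subspace, and
\[
H\ge\tfrac12K-c\,(\alpha+\alpha^4)\Lambda^2,
\]
with $c$ depending only on the numbers of particles and flavors. For large $\lambda$, $(H_\epsilon+\lambda)^{-1}$ converges strongly as $\epsilon\to0$, to $(H+\lambda)^{-1}$ on singlets and to zero on all other color representations.
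\end{theorem}
\begin{proof}
We use the monotone convergence theorem \cite{simon}. An increasing family of closed nonnegative forms has a closed limit, and the resolvents converge strongly to the resolvent of the limit, extended by zero on the orthogonal complement of its domain. Apply this to $K+C_\epsilon$.

For any $\psi\in L^2$, \eqref{ab} and the continuity of translations give $\|A_i(q)\psi-f(a_0)\psi\|\to0$ as $q^+\to0$, uniformly for $a_0\le1$. Since $\int_{a_0\le1}d^3q/q^{+2}$ diverges at $q^+=0$, finiteness of $C[\psi]$ forces $\sum_iT_i\psi=0$. Conversely, for a singlet in $C_c^\infty(\Omega)$ the norm in \eqref{C} is $O(\sqrt{q^+}e^{-a_0})$ at small $q^+$, so $C[\psi]<\infty$. The closure of the domain is thus the singlet subspace. This is the cancellation of refs.~\cite{perry,SGL} in operator form.

By Lemma 1 and Young's inequality, $|B_\epsilon[\psi]+R_\epsilon[\psi]|\le\frac12K[\psi]+c(\alpha+\alpha^4)\|\psi\|^2$. So the full form is closed and obeys the stated bound.

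Finally write $B_\epsilon+R_\epsilon=w\tilde R_\epsilon w$ and ${\cal G}_\epsilon=(K+C_\epsilon+\lambda)^{-1}$. The $\tilde R_\epsilon$ are uniformly bounded and converge strongly, by dominated convergence. Since ${\cal G}_\epsilon\le(K+\lambda)^{-1}$, the norm $\|w{\cal G}_\epsilon w\|$ is uniformly small for large $\lambda$, and $\|w\,\theta(K-L){\cal G}_\epsilon^{1/2}\|\le L^{-1/8}$. The latter bound shows that $w{\cal G}_\epsilon$, ${\cal G}_\epsilon w$ and $w{\cal G}_\epsilon w$ inherit the strong convergence of ${\cal G}_\epsilon$. The Born series for $(H_\epsilon+\lambda)^{-1}$ therefore converges uniformly in $\epsilon$, and each term converges strongly.
\end{proof}

\subsection{Bound state equation.}

We now restrict to mesons ($n=2$) and baryons ($n=3$). There is no annihilation, and $T_i\cdot T_j=-C_F/(n-1)$. Constants may now depend on $\alpha$ and the masses. Our aim is to write $H$ as a function of momenta plus a local potential, with a controlled remainder.

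Let $r_i=(z_i,\rho_i)$ be conjugate to $(x_i,k_i)$. Define
\begin{equation}
h=K+\sum_i\Sigma_i(x_i),\qquad W=\frac\sigma{n-1}\sum_{i<j}U(r_i-r_j),
\end{equation}
\begin{equation}
\sigma U(r)=\frac{2\alpha C_F}{\pi^2}\int_{0<q^+<1}\frac{d^3q}{q^{+2}}\,f(a_0)^2\,(1-\cos q\cdot r).
\label{pot}
\end{equation}
From \eqref{Sigma},
\begin{equation}
|x\Sigma_i'(x)|\le c,\qquad
\Big|h-K-\frac\sigma2\sum_i\log x_i\Big|\le c\log(2+K).
\label{hbound}
\end{equation}
For massless quarks $h$ is unbounded below as $x_i\to0$, so the end points need care.

Let $Y(p)=(\log x_1,\dots,\log x_n,\log(1+K))$. For a symmetric function $X(p,p')$, let $D_X$ be the interaction \eqref{V} with $\epsilon=0$ and with ${\cal U}$ replaced by
\[
\frac{J_i^+J_j^+}{q^{+2}}\big[f(a)f(b)-\theta(1-q^+)f(a_0)^2X(p,p')\big].
\]

\begin{lemma}
Suppose $0\le X\le1$ and $1-X\le c\,|Y(p)-Y(p')|^2$. Then $D_X[\psi]$ converges absolutely, with bound $c\,\langle\psi,\log(2+K)\psi\rangle$.
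\end{lemma}
\begin{proof}
Put $\zeta^2=q^+(1+K(p))(1/x_i+1/x_j)$. Each of
\begin{equation}
q^+,\quad q^+/x_i,\quad q^+/x_j,\quad q^+|u_i|^2,\quad q^+|u_j|^2
\quad\text{is at most }\zeta^2 .
\label{zeta}
\end{equation}
Let $\zeta\le\frac12$. Then \eqref{ab} gives $|a-a_0|+|b-a_0|\le c\zeta(1+a_0)$ and $a,b\ge a_0/3-1$. As $K(p')-K(p)=a-b$, also $|Y(p)-Y(p')|\le c\zeta(1+a_0)$. The square bracket is therefore $O(\zeta e^{-a_0})$. For $\zeta>\frac12$ we bound it by $f(a)+f(a_0)$. In both cases its modulus integrates over $q_\perp$ to at most $c\,q^+\min(1,\zeta)$.

The kernel, summed over the two orderings, is symmetric in $p$ and $p'$. The Schur test with weight $(x_ix_j)^{-1/2}$ bounds the form by the expectation value of
\[
c\sum_{i\ne j}\int_0^{x_i}\frac{dq^+}{q^+}\min(1,\zeta)
\Big[\frac{x_i}{x_i-q^+}\,\frac{x_j}{x_j+q^+}\Big]^{1/2}.
\]
The range $q^+<\min(x_i/2,x_j)$ contributes $O(\log(2+K))$. The ranges $x_j<q^+<x_i/2$ and $q^+>x_i/2$ contribute $O(1)$.
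\end{proof}

If \eqref{pot} is cut off at $q^+=\epsilon$, the constant term in $W$ is $\frac{n\sigma}2\log\frac1\epsilon$, which matches \eqref{Sigma}. The cosine gives the term subtracted in $D_1$, the interaction with $X=1$. Letting $\epsilon\to0$, we find for $\phi$ of compact support in $\Omega$
\begin{equation}
H[\phi]=(h+W)[\phi]+D_1[\phi]+R[\phi].
\label{local}
\end{equation}

For general states we use the IMS localization method \cite{CFKS}. Take a real $\chi\in C_c^\infty(\mathbb R^{n+1})$ with $\sum_{\ell\in\mathbb Z^{n+1}}\chi(\cdot-\ell)^2=1$, and set $\chi_\ell(p)=\chi(Y(p)/\delta-\ell)$ for small $\delta$. Each $\chi_\ell$ has compact support in $\Omega$. On that support $h$ and $K$ vary by $O(\delta(1+K))$.

The function $X=\sum_\ell\chi_\ell(p)\chi_\ell(p')=1-\frac12\sum_\ell(\chi_\ell(p)-\chi_\ell(p'))^2$ satisfies the hypothesis of Lemma 2. The difference $C_\epsilon[\psi]-\sum_\ell C_\epsilon[\chi_\ell\psi]$ has the exchange kernel of $C_\epsilon$ times $1-X$. For $q^+>\epsilon$ this is the kernel $D_X-XD_1$, which Lemma 2 controls. Let $\epsilon\to0$ by monotone convergence, and apply \eqref{local} to each $\chi_\ell\psi$. On the whole form domain we obtain
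\begin{equation}
H[\psi]=\sum_\ell(h+W)[\chi_\ell\psi]+Z[\psi],\qquad
|\langle\phi,Z\psi\rangle|\le c_\delta\|w\phi\|\,\|w\psi\|,
\label{IMS}
\end{equation}
where $Z=D_X+R$.

On a compact subset of $\Omega$, \eqref{major} and the proof of Lemma 2 bound the kernels of $R$, $D_1$ and $D_X$ by
\begin{equation}
c\,(q^++q_\perp^2)^{-1}+c\,(q^+)^{-3/2}e^{-a_0},
\label{L1}
\end{equation}
which is locally integrable in $q$. For mesons, their restrictions to a compact set are therefore norm limits of Hilbert--Schmidt operators, and hence compact.

\subsection{Phase space analysis.}

We need the volume of the region $W<E$. With the Bessel function $J_0$, let $F(s)={\rm Av}[J_0(\sqrt{as})]$. Then $F(\rho^2)$ is a Schwartz function of $\rho$, and
\[
U=\int_0^1\frac{dt}t\,[1-\cos(tz)F(t\rho^2)].
\]
The tail $\int_1^\infty dt\cos(tz)F(t\rho^2)/t$ is $O(1/(|z|+\rho^2))$. This follows from the decay of $F$ if $\rho^2\ge|z|$, and from integration by parts otherwise.

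Subtracting the tail from $U$ leaves an integral that can be done. Termwise integration gives
\[
\int_0^\infty\frac{dt}t\,e^{-st}\,[1-J_0(2\sqrt{\beta t})]=-\sum_{k\ge1}\frac{(-\beta/s)^k}{k\,k!}.
\]
At $s=iz$ the real part is ${\rm Cin}(\beta/|z|)$, where ${\rm Cin}(s)=\int_0^s dt\,(1-\cos t)/t$. With Euler's constant $\gamma$, we get
\begin{equation}
U(r)=\log|z|+\gamma+{\rm Av}\Big[{\rm Cin}\Big(\frac{a\rho^2}{4|z|}\Big)\Big]
+O\Big(\frac1{|z|+\rho^2}\Big).
\label{Uasy}
\end{equation}
In particular $U=\log(1+|z|+\rho^2)+O(1)$. The factor of two between the transverse and longitudinal slopes is the one found in refs.~\cite{perry,BP}. Since $|q|f(a_0)^2/q^{+2}$ is integrable in \eqref{pot}, $U$ is Lipschitz. By the Riemann--Lebesgue lemma, $U(r+r')-U(r)\to0$ as $r\to\infty$.

{\bf Mesons.} Using the variables $z$ and $t=\rho^2/4|z|$ in \eqref{Uasy},
\begin{equation}
{\rm Vol}\{W<E\}\sim v\,e^{2E/\sigma},\qquad
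v=4\pi e^{-2\gamma}\int_0^\infty dt\,e^{-2{\rm Av}[{\rm Cin}(at)]} .
\label{vol}
\end{equation}

{\bf Baryons.} The quantities $L_{ij}=1+|z_i-z_j|+|\rho_i-\rho_j|^2$ obey the triangle inequality up to a factor of 2. The two largest are thus comparable, and $W=\frac\sigma2\log(L_{\min}L_{\max}^2)+O(1)$. The set $L_{ij}\le L$ has volume of order $L^2$ in $r_i-r_j$. So the part of $\{W<E\}$ with $L_{\min}$ of order $2^s$ has volume of order $4^s\cdot2^{-s}e^{2E/\sigma}$, for $8^s$ up to order $e^{2E/\sigma}$. The sum over $s$ is of order $e^{8E/3\sigma}$.

Set $\kappa=2/\sigma$ for mesons and $\kappa=8/(3\sigma)$ for baryons, and let ${\cal V}(E)=\int dr\,(E-W)_+$. Then ${\cal V}(E)\le c\,e^{\kappa E}$ for all real $E$, and ${\cal V}(E)\ge e^{\kappa E}/c$ for large $E$. For mesons, ${\cal V}(E)\sim v\,e^{\kappa E}/\kappa$.

\subsection{Meson and baryon spectra.}

\begin{theorem}
For every $\alpha>0$ and all $m_i\ge0$, $H$ has compact resolvent in the meson and baryon sectors. Its eigenvalues, counted with multiplicity, obey as $N\to\infty$
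\[
M_N^2=\frac\sigma2\log\frac N{\cal C}+o(1)\quad(\text{mesons}),\qquad
M_N^2=\frac{3\sigma}8\log N+O(1)\quad(\text{baryons}).
\]
For given quark and antiquark flavors,
\[
{\cal C}=\frac{\sigma v}{4\pi^2}\int_0^1\!dx\,x(1-x)
\exp\Big\{-\frac2\sigma\Big[\frac{m_1^2}x+\frac{m_2^2}{1-x}+\Sigma_1(x)+\Sigma_2(1-x)\Big]\Big\}.
\]
For massless quarks the integral equals $e^{3/2}$.
\end{theorem}

The proof combines \eqref{IMS} with the Berezin--Li--Yau argument and coherent states. Laptev and Weth obtained the analogous law for the logarithmic Laplacian on a domain of finite volume \cite{BLY}.

\begin{proof}
{\it Discreteness.} Let $\psi_1,\dots,\psi_N$ be orthonormal vectors in the form domain. By Bessel's inequality, the position space densities of $\chi_\ell\psi_1,\dots,\chi_\ell\psi_N$ add up to at most $2^n(2\pi)^{3-3n}\|\chi_\ell\|^2$ at every point.

Suppose $Z\ge-g(p)-{\cal F}$, with $g$ a function and ${\cal F}\ge0$ of finite rank. Let $h_\ell$ be the infimum of $h-g$ on the support of $\chi_\ell$. Then \eqref{IMS} gives
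\begin{equation}
\sum_{k=1}^N\big(E-H[\psi_k]\big)\le
\frac{2^n}{(2\pi)^{3n-3}}\sum_\ell\|\chi_\ell\|^2\,{\cal V}(E-h_\ell)+{\rm Tr}\,{\cal F}.
\label{Bessel}
\end{equation}
First take $g=K/2+c$, ${\cal F}=0$, and $\delta$ small and fixed. By \eqref{hbound}, the right side is at most
\[
c\,e^{\kappa E}\int_\Omega dp\;e^{-\kappa K/4}\prod_ix_i^{-\kappa\sigma/2}
\le c\,e^{\kappa E}\int\delta\Big(1-\sum_i x_i\Big)\prod_ix_i^{1-\kappa\sigma/2}dx_i .
\]
The factor $\prod x_i$ comes from the Gaussian transverse integrals. Since $\kappa\sigma/2$ is $1$ or $4/3$, the last integral converges, with no help from the masses.

The bound is independent of $N$. Hence the min-max values of $H$ tend to infinity, the resolvent is compact, and
\[
S(E)\equiv\sum_N(E-M_N^2)_+\le c\,e^{\kappa E}.
\]

{\it Sharp upper bound for mesons.} Let $\Omega'\subset\Omega$ be compact and $\beta>0$ small. The restriction of $Z$ to $\Omega'$ is compact, so it is at least $-\beta-{\cal F}$ for some ${\cal F}\ge0$ of finite rank. By \eqref{IMS}, the rest of $Z[\psi]$ is at most $2c_\delta\|w\psi\|\,\|w1_{\Omega\setminus\Omega'}\psi\|$ in modulus. So \eqref{Bessel} holds with
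\[
g=2\beta(1+K)+(c_\delta^2/\beta)\,w^2\,1_{\Omega\setminus\Omega'} .
\]
Let $E\to\infty$, $\Omega'\uparrow\Omega$, $\beta\to0$ and $\delta\to0$, in this order. The integral above supplies dominated convergence, and we obtain
\begin{equation}
\limsup_{E\to\infty}\,\kappa\,e^{-\kappa E}S(E)\le\frac{4v}{(2\pi)^3}\int dx\,d^2k\;e^{-\kappa h}={\cal C}.
\label{upper}
\end{equation}

{\it Lower bound for mesons.} Let $\phi_{\ell r}=\chi_\ell\,e^{ip\cdot r}$, in any of the four helicity states. Let $\bar h_\ell$ be the average of $h$ with weight $\chi_\ell^2$. As $r\to\infty$, $\phi_{\ell r}$ tends weakly to zero, so the compact terms in \eqref{local} vanish. The properties of $U$ noted after \eqref{Uasy} then give
\[
H[\phi_{\ell r}]=\|\chi_\ell\|^2\,\big(W(r)+\bar h_\ell+o(1)\big).
\]
Summing over helicities and finitely many $\ell$, define
\[
\Gamma=(2\pi)^{-3}\sum\int_{W(r)<E-\bar h_\ell}dr\,|\phi_{\ell r}\rangle\langle\phi_{\ell r}| .
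\]
Then $0\le\Gamma\le\sum\chi_\ell^2\le1$, so
\[
S(E)\ge{\rm Tr}\,\Gamma(E-H)=\frac4{(2\pi)^3}\sum_\ell\|\chi_\ell\|^2\,{\cal V}(E-\bar h_\ell)+o(e^{\kappa E}).
\]
Let $E\to\infty$, then include all $\ell$, then let $\delta\to0$. This matches \eqref{upper}, so $S(E)\sim{\cal C}e^{\kappa E}/\kappa$.

{\it Lower bound for baryons.} Use $\phi_r=\phi\,e^{ip\cdot r}$, with all helicities equal, $|\phi|\le1$, and $\phi$ smooth and compactly supported in $x_1<x_2<x_3$. Since $W$ is Lipschitz, \eqref{local} gives $H[\phi_r]\le\|\phi\|^2(W(r)+c)$. If some flavors coincide, symmetrize $\phi_r$. The permuted copies are separated in $x$, so the matrix elements between them are bounded and only $c$ changes. The same construction of $\Gamma$ gives $S(E)\ge{\cal V}(E-c)/c$.

{\it Counting.} The number ${\cal N}(E)$ of eigenvalues below $E$ satisfies
\[
S(E)-S(E-t)\le t\,{\cal N}(E)\le S(E+t)-S(E),\qquad t>0.
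\]
For mesons, $E\to\infty$ followed by $t\to0$ gives ${\cal N}(E)\sim{\cal C}e^{\kappa E}$. For baryons, a large fixed $t$ places ${\cal N}(E)$ between two positive multiples of $e^{\kappa E}$. Inverting these relations proves the theorem.
\end{proof}

The anisotropy affects the leading term. The angular average used in ref.~\cite{BP} grows like $2\sigma\log|r|$. Its allowed region has volume of order $e^{3E/2\sigma}$, whereas the volume \eqref{vol} that governs the spectrum is of order $e^{2E/\sigma}$.

\subsection{Heavy mesons.}

We return to the systems fitted in ref.~\cite{BP}. Let the masses be $m_Q$ and $m\ge0$, and hold $\alpha$, $m$ and ${\cal L}=\Lambda^2/m_Q$ fixed as $\eta={\cal L}/m_Q\to0$.

Apply \eqref{scale} with $\lambda=1/\eta$. The total plus momentum and the heavy mass both become $1/\eta$, and the light mass becomes $\hat m=m/{\cal L}$. If the light quark has momentum $(y,k)$, the heavy quark has plus momentum $x=1/\eta-y$, and
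\begin{equation}
K_\eta\equiv K-\frac1\eta=\frac{k^2+\hat m^2}y+\frac{y+\eta k^2}{1-\eta y}
\ \ge\ K_0=\frac{k^2+\hat m^2}y+y .
\end{equation}
Write $H^{(\eta)}=H-1/\eta$. Define $H^{(0)}$ on $y>0$ by taking pointwise limits of the integrands in \eqref{H}. On the heavy line, the energy jump becomes $(q_\perp^2+q^{+2})/q^+$, and $J^\mu/\sqrt{xx'}$ becomes twice the rest frame four-velocity times the unit matrix. So $H^{(0)}$ does not act on the heavy helicity. Zhang \cite{zhang} derived a Hamiltonian of this type with step functions. What we add is the existence and convergence of the spectrum.

\begin{theorem}
$H^{(0)}$ is bounded below and has compact resolvent. Its eigenvalues $e_N$ depend only on $\alpha$ and $m/{\cal L}$, and satisfy $e_{2N-1}=e_{2N}$. For every $N$,
\[
\lim_{m_Q\to\infty}(M_N-m_Q)=\tfrac12{\cal L}\,e_N .
\]
\end{theorem}
\begin{proof}
{\it Uniform estimates.} Lemmas 1 and 2 hold with $K_\eta$ in place of $K$, uniformly for $0\le\eta\le1$. For Lemma 1 this is because $\nu\le K_\eta$. For Lemma 2 we need only \eqref{zeta}. It holds because $K_\eta\ge y$ and because the heavy quark has
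\[
|u|^2\le K_\eta/x+(1-\eta y)^{-1}\le K_\eta(1/x+1/y).
\]
The case $\eta=0$ follows by Fatou's lemma, and $H^{(0)}$ is closed and bounded below as in Theorem 1.

The heavy quark has $x\xi=a/[a/x+(1-\eta y)^{-2}]$, with $1/x\le(1-\eta y)^{-1}\le1+K_\eta$. Its self-energy \eqref{Sigma} is therefore $O(\log(2+K_\eta))$, and
\[
h-1/\eta=K_\eta+\tfrac\sigma2\log y+O(\log(2+K_\eta)).
\]
Thus \eqref{IMS} holds uniformly, with $Y=(\log y,\log(1+K_\eta))$.

{\it Compactness.} Apply \eqref{Bessel}, with one normalized vector and $E=0$, to the form $H^{(\eta)}-K_\eta/8-\frac\sigma4|\log y|$. The right side is bounded uniformly in $\eta$ by
\[
c\int dy\,d^2k\;e^{-\kappa K_0/4}\,y^{-1}e^{|\log y|/2}<\infty .
\]
A bound on $H^{(\eta)}[\psi]$ therefore bounds the expectation value of $K_\eta+|\log y|$. By \eqref{IMS} it then bounds $\sum_\ell W[\chi_\ell\psi]$. The first bound makes $\psi$ uniformly small outside compact sets. The second confines each $\chi_\ell\psi$ to a compact subset of $L^2$, by Rellich's criterion, since $W\to\infty$ at large $r$.

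Hence every normalized family $\psi_\eta$ of bounded energy has a subsequence that converges in $L^2$ as $\eta\to0$. The same argument at $\eta=0$ shows that $H^{(0)}$ has compact resolvent.

{\it Lower limit.} Let $\psi_\eta\to\psi$ with bounded energy. Fatou's lemma applies to $K_\eta+C$, whose integrands are nonnegative. Also $(1+K_\eta)^{3/8}\psi_\eta$ converges in $L^2$, because $K_\eta[\psi_\eta]$ is bounded. The operators $w^{-1}(B+R)w^{-1}$ are uniformly bounded, and they converge weakly by \eqref{L1} and dominated convergence. So $\liminf H^{(\eta)}[\psi_\eta]\ge H^{(0)}[\psi]$.

{\it Upper limit.} For $\phi$ of compact support in the form domain, \eqref{local} and \eqref{L1} give $H^{(\eta)}[\phi]\to H^{(0)}[\phi]$. Such $\phi$ are dense in the form domain of $H^{(0)}$. To see this, take smooth functions $\vartheta_L,\tilde\vartheta_L$ of $Y/L$ with $\vartheta_L^2+\tilde\vartheta_L^2=1$, where $\vartheta_L$ has compact support and equals 1 for $|Y|\le L$. Localization and Lemma 2 give
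\[
C[\vartheta_L\psi]\le C[\psi]+c\,\langle\psi,\log(2+K_0)\psi\rangle .
\]
So $\vartheta_L\psi\to\psi$ weakly in the form domain as $L\to\infty$, and a weakly dense subspace is dense.

By the min-max principle, the upper limit bounds the $N$th eigenvalue of $H^{(\eta)}$ above by $e_N+o(1)$. Compactness and the lower limit, applied to the span of the first $N$ eigenvectors, bound it below by $e_N-o(1)$. This eigenvalue is $(M_N^2-m_Q^2)/({\cal L}m_Q)$, which gives the stated limit. The degeneracy is that of the heavy helicity.
\end{proof}

\section{Summary and conclusion.}

In the quark sectors, the second-order Hamiltonian with Gaussian similarity factors is the sum of the free energy, the square of a color current, and a remainder bounded by the $3/4$ power of the free energy. This makes it stable at every coupling. It confines mesons and baryons without a nonrelativistic reduction, an angular average, or constituent masses. Their squared masses grow logarithmically with the level number, and heavy-light levels have a limit with heavy quark spin symmetry. The step function Hamiltonian has the same kind of nonrelativistic limit, but its ground state energy diverges to $-\infty$ as the infrared cutoff is removed.

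These are theorems about a truncated Hamiltonian, and they do not prove confinement in QCD. We have not treated sectors with gluons or terms that change particle number, so stability on the whole Fock space remains open. Rotational symmetry is still broken, and we have made no fit to data. For such a fit, Theorems 1--3 guarantee that there are discrete relativistic levels to compute and that variational calculations bound them from above.

\end{document}
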